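# Which oriented cohomology theories have a Thom–Porteous formula?

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Oriented cohomology theories and Chern classes. 3. Degeneracy loci and quasi-determinantal schemes. 4. Thom–Porteous formulas and the optimality of connective $K$-theory.

## 1. Introduction

Does the Thom–Porteous formula have an analogue in algebraic cobordism? This is the question from which Hudson starts in [H1]. Let $h:E\to F$ be a morphism of vector bundles on a smooth scheme, and suppose that
$$D_r(h)=\{x\mid \operatorname{rank}h(x)\le r\}$$
has the expected codimension. The classical formula is an expression in the Chern classes of $E$ and $F$ with two properties. Its value depends only on the subscheme $D_r(h)$, and when this subscheme is smooth the value is its class. We take these two properties as the definition of a Thom–Porteous formula in an oriented cohomology theory, and ask which theories have one.

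Fulton [F] obtained such a formula in the Chow ring for all the loci $\Omega_w(h)$ attached to permutations and flagged bundles. Fulton–Lascoux [FL] and Buch [B] did the same in $K$-theory. Building on Hornbostel–Kiritchenko [HK], Hudson [H1] computed the cobordism classes of Bott–Samelson resolutions and showed that in connective $K$-theory they become the double $\beta$-polynomials. With the fundamental classes of Dai–Levine [DL], this gives a Thom–Porteous formula in every theory with multiplicative formal group law [H2].

In cobordism itself, the later formulas of Hudson–Matsumura [HM1, HM2] compute the classes of particular resolutions. Two obstructions to going further were known. Bressler–Evens [BE] showed that the divided difference operators satisfy the braid relations only for multiplicative laws, which rules out one method of proof. Levine [L] showed that cobordism has no functorial fundamental classes for all reduced projective Cohen–Macaulay schemes. His result is the closest precedent for ours. A Thom–Porteous formula asks for much less, since it concerns only degeneracy loci, and only the deformations obtained by moving $h$.

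Our results are the following.

* **Hudson's theorem is optimal.** An oriented cohomology theory has a Thom–Porteous formula for every permutation if and only if its formal group law is multiplicative. The necessity holds even if only reduced loci are considered (Theorem 4.1.2).
* **For certain loci it extends beyond connective $K$-theory.** Algebraic cobordism has a formula for every permutation of length at most $2$. With rational coefficients it has one for loci of maximal minors, in every codimension (Theorems 4.2.1 and 4.2.2).
* **The original question has a negative answer.** With integer coefficients, cobordism has no formula for $2\times4$ matrices of rank at most $1$. For a torsion-free $\mathbb L$-algebra $R$, the theory $\Omega^*\otimes_{\mathbb L}R$ has formulas for all maximal minors exactly when its law is multiplicative modulo every positive integer (Theorem 4.3.1).

Several ingredients come from elsewhere. Comparing two smoothings of one scheme is an idea that goes back to Pinkham [P]. Quasi-determinantal equations are due to Riemenschneider (see [S]), and the algebras attached to binary forms are classical (see [W]). The degeneration of finite covers to square-zero extensions is used in [HJNTY]. Determinantal presentations are compared through the canonical sheaf in [FF].

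Section 2 contains the computations with Chern classes. Section 3 constructs degeneracy loci with several presentations, and compares presentations by maximal minors. The theorems are proved in Section 4.

## 2. Oriented cohomology theories and Chern classes

This section fixes the notation and collects the computations needed later.

### 2.1 Notations and standard facts

The base field $k$ has characteristic $0$, and smooth schemes are quasi-projective. Let $A^*$ be an oriented cohomology theory in the sense of [LM]. We write its formal group law as
$$F_A(u,v)=u+v\,G(u,v),\qquad G(u,v)=1+\sum_{i,j\ge1}a_{ij}u^iv^{j-1},$$
and its formal inverse as $\chi$. One has $a_{ij}=a_{ji}$. The law is *multiplicative* if $a_{ij}=0$ whenever $i+j\ge3$.

Algebraic cobordism $\Omega^*$ is the universal theory, and its coefficient ring is the Lazard ring $\mathbb L$. For a graded $\mathbb L$-algebra $R$ put $\Omega_R^*=\Omega^*\otimes_{\mathbb L}R$. Connective $K$-theory $CK^*=\Omega^*_{\mathbb Z[\beta]}$ maps to every theory with multiplicative law. We use the following facts from [LM].

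1. Pull-back along a torsor under a vector bundle is an isomorphism, and $A^*(\mathbb P^a\times\mathbb P^b)=A^*(k)[u,v]/(u^{a+1},v^{b+1})$.
2. If a section of a vector bundle has a smooth zero scheme $Z\subset X$ of the expected codimension, then $[Z\to X]$ is the top Chern class.
3. For $Z\subset X$ closed, $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\setminus Z)\to0$ is exact. It remains exact after tensoring with $R$.
4. There are isomorphisms of $\mathbb L$-modules $\Omega^*(X)\otimes\mathbb Q\cong CH^*(X)\otimes\mathbb L\otimes\mathbb Q$, compatible with pull-backs.

An *alteration* is a projective, surjective, generically finite morphism of connected smooth schemes. Pull-back along an alteration is injective on $CH^*\otimes\mathbb Q$, hence also on $\Omega^*\otimes\mathbb Q$ and on $K^0_{\mathbb Q}=K^0\otimes\mathbb Q$.

We write $\mathbb P(V)$ for the bundle of lines in $V$. On $\mathbb P(\bigoplus L_i)$, the homogeneous coordinates are sections of the line bundles $L_i(1)$.

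### 2.2 Some computations with Chern classes

**Lemma 2.2.1.** *Let $M_0,M$ be line bundles on a smooth scheme $Y$. Put $M_i=M_0\otimes M^{\otimes i}$, $u_i=c_1(M_i)$ and $v=c_1(M)$. Let $\pi:\mathbb P(\mathcal O\oplus M)\to Y$ be the projection. Then for $d\ge0$,*
$$b_d:=\pi_*c_1\big(M_{d+1}(d+1)\big)=u_0\,\pi_*(1)+\sum_{i=0}^dG(u_i,v).\tag{1}$$

*Proof.* The section $\Sigma=\mathbb P(\mathcal O)$ is a divisor with $\mathcal O(\Sigma)=M(1)$, and $\mathcal O(1)$ is trivial on $\Sigma$. Since $M_{i+1}(i+1)=M_i(i)\otimes M(1)$, we have
$$c_1(M_{i+1}(i+1))-c_1(M_i(i))=[\Sigma]\cdot G\big(c_1(M_i(i)),c_1(M(1))\big).$$
The right side pushes forward to $G(u_i,v)$. Sum over $0\le i\le d$. ∎

**Lemma 2.2.2.** *Let $\rho:Y'\to Y$ be the frame bundle of a vector bundle $N$ of rank $d$. The kernel of $\rho^*:\Omega_R^*(Y)\to\Omega_R^*(Y')$ is generated by $c_1(N),\dots,c_d(N)$.*

*Proof.* Let $Y_j$ parametrize $j$-tuples of independent vectors of $N$. Then $Y_{j+1}$ is the complement of a trivial rank $j$ subbundle $V$ in the total space of $N$ over $Y_j$. The class of $V$ is $c_{d-j}(N/V)=c_{d-j}(N)$. Facts 1 and 3 give $\Omega_R^*(Y_{j+1})=\Omega_R^*(Y_j)/(c_{d-j}(N))$. ∎

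**Lemma 2.2.3.** *Let $V,V'$ be vector bundles on a connected smooth scheme, with $S^nV\cong S^nV'$ for some $n\ge1$. Then $[V]=[V']$ in $K^0_{\mathbb Q}$.*

*Proof.* The ranks agree. The identity $\sum_n[S^nV]T^n=\exp\big(\sum_{m\ge1}\psi^m[V]\,T^m/m\big)$ shows that, for $d\ge1$,
$$\operatorname{ch}_d(S^nV)=\Big(\sum_{m=1}^n m^{d-1}\operatorname{rank}S^{n-m}V\Big)\operatorname{ch}_d(V)+\big(\text{a polynomial in }\operatorname{ch}_i(V),\ i<d\big).$$
The coefficient of $\operatorname{ch}_d(V)$ is positive. By induction on $d$, $\operatorname{ch}(V)=\operatorname{ch}(V')$. ∎

### 2.3 Relative Segre classes

Let $E,F$ be bundles of ranks $e\ge f\ge1$ on a smooth scheme $X$, and put $c=e-f+1$. Let $\pi$ be the projection from the bundle of rank one quotients of $F$. By [HM1, Theorem B], the class
$$\kappa(\nu):=\pi_*c_e\big(E^\vee\otimes\mathcal O(1)\big)\in\Omega^c(X)$$
is a power series over $\mathbb L$, depending only on $c$, in the Chern classes of $\nu=[F]-[E]$. If $x_i$ and $y_j$ are the Chern roots of $F$ and $E$, the Quillen–Vishik formula [V, Theorem 5.30] gives
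$$\kappa(\nu)=\sum_{i=1}^f\frac{\prod_{j=1}^eF_\Omega(x_i,\chi(y_j))}{\prod_{l\ne i}F_\Omega(x_i,\chi(x_l))}.\tag{2}$$

**Lemma 2.3.1.**

1. *Twisting $\nu$ by a line bundle does not change $\kappa(\nu)$.*
2. *If $K$ is a vector bundle of rank $c-1$, then $\kappa(-[K])=0$.*
3. *If $h:E\to F$ and $Z=D_{f-1}(h)$ is smooth of pure codimension $c$, then $\kappa(\nu)=[Z\to X]$.*

*Proof.* A twist changes neither the projective bundle nor $E^\vee\otimes\mathcal O(1)$, which proves (1). For (2), take $F=\mathcal O$ and $E=\mathcal O\oplus K$.

For (3), at a point where $h$ has corank at least $2$, all maximal minors vanish to second order. Smoothness of $Z$ excludes such points. The zero scheme of $E\to\mathcal O(1)$ therefore maps isomorphically to $Z$. It has codimension $e$, so Fact 2 applies. ∎

## 3. Degeneracy loci and quasi-determinantal schemes

We now define the formulas under study and construct the schemes on which they will be tested.

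### 3.1 Degeneracy loci and Thom–Porteous formulas

Let $h:E\to F$ be a morphism of rank $n$ bundles on a smooth scheme $X$, with full flags $E_1\subset\dots\subset E_n=E$ and $F=F_n\twoheadrightarrow\dots\twoheadrightarrow F_1$. For $w\in S_n$, the subscheme $\Omega_w(h)$ is defined by the minors expressing
$$\operatorname{rank}(E_q\to F_p)\le\#\{i\le p\mid w(i)\le q\}\qquad\text{for all }p,q.$$
For split bundles these are conditions on the upper left corners of a matrix.

It suffices to impose the conditions for $(p,q)$ in the *diagram* $\{(p,q)\mid w(p)>q,\ w^{-1}(q)>p\}$, which has $\ell(w)$ elements [F, Lemma 3.10]. For a generic matrix the locus is integral and Cohen–Macaulay of codimension $\ell(w)$ [F, Proposition 3.3]. Consequently $\Omega_w(h)$ is Cohen–Macaulay whenever it has this codimension.

A *rank condition* will mean either a permutation $w$ or a triple $(e,f,r)$. A triple refers to the locus $D_r(h)$ for unflagged bundles of ranks $e$ and $f$, whose expected codimension is $(e-r)(f-r)$. Given a rank condition, write $Z(h)$ for the corresponding locus. Call $h$ *admissible* if $Z(h)$ is empty or of pure expected codimension.

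**Definition 3.1.1.** Fix a rank condition.

A *Thom–Porteous formula* in $A^*$ is a power series over $A^*(k)$ in the Chern roots of the flags, or in the Chern classes in the unflagged case. For admissible $h$, its value must depend only on the subscheme $Z(h)\subset X$, and must equal $[Z(h)\to X]$ if $Z(h)$ is smooth.

A *system of fundamental classes* assigns an element $\tau(Z)\in A^*(X)$ to each subscheme $Z=Z(h)\subset X$ with $h$ admissible, subject to two rules:

* $\tau(Z)=[Z\to X]$ if $Z$ is smooth;
* $g^*\tau(Z(h))=\tau(Z(g^*h))$ whenever $g$ is a morphism of smooth schemes and both $h$ and $g^*h$ are admissible.

A system *for reduced loci* is defined in the same way, with reducedness of $Z(h)$ added to the meaning of admissible.

A formula gives a system of fundamental classes, and any such system restricts to one for reduced loci.

**Lemma 3.1.2.** *For a system of either kind, $\tau(Z(h))=\tau(Z(h'))$ whenever $h,h'$ are admissible morphisms between the same (flagged) bundles.*

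*Proof.* On the total space $H$ of $\mathcal Hom(E,F)$, the tautological morphism has a reduced locus $\mathcal Z$ of the expected codimension. The two classes are the pull-backs of $\tau(\mathcal Z)$ along the sections $h,h':X\to H$. Both pull-back maps are inverse to the isomorphism $A^*(X)\to A^*(H)$. ∎

**Theorem 3.1.3** (Hudson [H1, H2]). *Connective $K$-theory has a Thom–Porteous formula for every rank condition. It is given by a double $\beta$-polynomial, and its value is the push-forward of the Dai–Levine class $[Z(h)]_{CK}$.*

### 3.2 Quasi-determinantal schemes as degeneracy loci

Fix $c\ge1$. A *type* $\mathbf T$ on a smooth scheme $X$ is a list of line bundles $(P_j,P'_j)_{0\le j\le c}$. Choose sections
$$f_j\in H^0(P_j),\qquad g_j\in H^0(P'_j),\qquad t_j\in H^0\big(P_{j-1}\otimes P'_j\otimes (P'_{j-1}\otimes P_j)^{-1}\big),$$
the last for $1\le j\le c$. The subscheme defined by
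$$f_ig_j=t_{i+1}\cdots t_j\,g_if_j\qquad(0\le i<j\le c)\tag{3}$$
is called *quasi-determinantal of type $\mathbf T$*.

**Proposition 3.2.1.** *For $c,m\ge1$ there is a permutation $w$ of length $m+c^2+c$ with the following property. Every type $\mathbf T$ determines a split bundle $W(\mathbf T)$ of rank $c^2$. For any split bundle $W'$ of rank $m$, put*
$$\widetilde X=\mathbb P(\mathcal O\oplus W(\mathbf T)\oplus W')\supset\mathbb P(\mathcal O)=X.$$
*Then there are flagged bundles $E,F$ on $\widetilde X$ such that every quasi-determinantal subscheme of $X$ of type $\mathbf T$ equals $\Omega_w(h)$ for some $h:E\to F$.*

*Proof.* Form a matrix $B$ with rows $\alpha_0,\eta_1,\alpha_1,\dots,\eta_c,\alpha_c$ and columns $\gamma_c,\dots,\gamma_0,\delta$, in these orders.

* Row $\alpha_j$ has $g_j$ in column $\gamma_j$ and $f_j$ in column $\delta$.
* Row $\eta_j$ has $1$ in column $\gamma_{j-1}$ and $-t_j$ in column $\gamma_j$.
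* All other entries are zero.

Attach the line bundle $\mathcal O$ to $\delta$, the bundle $P_j$ to $\alpha_j$, and $P_j\otimes (P'_j)^{-1}$ to both $\gamma_j$ and $\eta_{j+1}$. Then $B$ is a morphism from the sum of the column bundles to the sum of the row bundles. Append zero rows and columns, with trivial bundles, to make it square of size $2c+2$.

Define $w'\in S_{2c+2}$ by
$$w'(1)=c+1,\qquad w'(2j)=c+1-j,\qquad w'(2j+1)=c+2+j\quad(1\le j\le c),\qquad w'(2c+2)=c+2.$$
Its diagram has two parts. The first is the Young diagram
$$\Lambda=\bigcup_{j=0}^{c-1}[1,2j+1]\times[1,c-j],$$
which has $c^2$ boxes, each with rank bound $0$. The second consists of the boxes $(2j+1,c+2)$ for $1\le j\le c$, with rank bounds $j+1$.

The matrix $B$ vanishes on $\Lambda$. In its first $2j+1$ rows, use the entries $1$ of $\eta_1,\dots,\eta_j$ to eliminate the columns $\gamma_0,\dots,\gamma_{j-1}$. The ideal of $(j+2)$-minors of these rows becomes the ideal of $2$-minors of the matrix with rows
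$$(t_{i+1}\cdots t_j\,g_i,\ f_i),\qquad 0\le i\le j.$$
These minors are multiples of the equations (3), and they include all the equations (3) with second index $j$. Hence $\Omega_{w'}(B)$ is the scheme (3).

Let $W(\mathbf T)$ be the sum, over the positions in $\Lambda$, of the line bundles in which the corresponding entries take values. The homogeneous coordinates on $\widetilde X$ consist of a section $\zeta$ of $\mathcal O(1)$, a matrix $\theta$ supported on $\Lambda$, and a row vector $\sigma$ of length $m$. Put
$$h=\begin{pmatrix}\sigma&1&0\\ I_m&0&0\\0&0&\zeta B+\theta\end{pmatrix},\qquad w=[m+1,1,2,\dots,m]\times w'.$$
If $W'=\bigoplus W'_i$, the first diagonal block has column bundles $(W'_i(1))^{-1},\mathcal O$ and row bundles $\mathcal O,(W'_i(1))^{-1}$. In the second block, the row bundles of $B$ are twisted by $\mathcal O(1)$.

The first block is invertible. So $\Omega_w(h)$ is defined by $\sigma=0$ together with the equations of $\Omega_{w'}(\zeta B+\theta)$. The conditions on $\Lambda$ say that $\theta=0$. The equations $\sigma=\theta=0$ define $X$, where $\zeta$ is invertible, and the remaining equations are (3). ∎

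**Definition 3.2.2.** Two types on $X$ are *linked* if some reduced subscheme of pure codimension $c$ is quasi-determinantal of both types.

### 3.3 Finite covers

Let $\mathbf L=(L_0,\dots,L_{c+1})$ be line bundles on a smooth scheme $Y$. Let $X=\mathbb P(\mathcal O\oplus L_1\oplus\dots\oplus L_c)$, with coordinates $\zeta,z_1,\dots,z_c$. Choose sections
$$s_i\in H^0(L_i)\quad(0\le i\le c+1),\qquad t_i\in H^0(L_i^{2}\otimes L_{i-1}^{-1}\otimes L_{i+1}^{-1})\quad(1\le i\le c).$$
Set $z_0=0$ and $z_{c+1}=s_{c+1}\zeta$. Taking $f_j=z_{j+1}$ and $g_j=z_j-s_j\zeta$ in (3) gives the scheme $Z(\mathbf s,\mathbf t)$ defined by
$$z_i(z_j-s_j\zeta)=t_i\cdots t_j\,(z_{i-1}-s_{i-1}\zeta)\,z_{j+1}\qquad(1\le i\le j\le c).\tag{4}$$
Its type is $\mathbf T(\mathbf L)=(L_{j+1}(1),L_j(1))_j$. For $c=0$ we set $Z(\mathbf s,\mathbf t)=Y$.

At a point with $\zeta=0$, the equations $z_i^2=t_iz_{i-1}z_{i+1}$ successively force every $z_i$ to vanish. So the scheme misses the hyperplane $\zeta=0$, and we may put $\zeta=1$.

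**Lemma 3.3.1.** *Suppose that $L_p=\mathcal O$, $s_p=1$ and $t_p=0$ for some $1\le p\le c$. Then $Z(\mathbf s,\mathbf t)$ is isomorphic over $Y$ to the disjoint union of the schemes attached to $(L_0,\dots,L_p)$ and $(L_p,\dots,L_{c+1})$, with the same sections.*

*Proof.* Equation $(p,p)$ of (4) is $z_p(z_p-1)=0$.

Where $z_p=0$, the equations $(i,p)$ give $z_i=0$ for $i\le p$. Every equation with $i\le p$ then holds, and the others are those of $(L_p,\dots,L_{c+1})$.

Where $z_p=1$, the equations $(p,j)$ give $z_j=s_j$ for $j\ge p$. Every equation with $j\ge p$ then holds, and the others are those of $(L_0,\dots,L_p)$. ∎

**Lemma 3.3.2.** *Let $Y$ be affine and connected, and let $c\ge2$. Obtain $\mathbf L'$ from $\mathbf L$ by permuting $L_1,\dots,L_{c-1}$ and replacing $L_0,L_{c+1}$ by arbitrary line bundles. Then $\mathbf T(\mathbf L)$ and $\mathbf T(\mathbf L')$ are joined by a chain of linked types on $X$.*

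*Proof.* Take $\mathbf t=0$ and $s_1,\dots,s_c$ nonzero. The equations become $z_iz_j=s_jz_i$ for $i\le j$, and do not involve $L_0$ or $L_{c+1}$. Thus $\mathcal O_Z$ is locally spanned over $\mathcal O_Y$ by $1,z_1,\dots,z_c$. The scheme $Z$ contains the sections
$$\epsilon_q=(0,\dots,0,s_{q+1},\dots,s_c),\qquad 0\le q\le c.$$
If $a_0+\sum a_iz_i$ vanishes on all of them, then $a_0=0$ and $a_is_i=0$, so all $a_i$ vanish. Hence $Z$ is the reduced union of the $\epsilon_q$.

The reversals of initial segments generate $S_{c-1}$. We may therefore assume that, for some $2\le p\le c$, the sequence $\mathbf L'$ reverses $L_1,\dots,L_{p-1}$ and keeps $L_p,\dots,L_c$.

Since $Y$ is affine, we can choose nonzero sections $s_p,\dots,s_c$, and nonzero sections $r_i\in H^0(L_i\otimes L_p^{-1})$ for $1\le i<p$. Put $s_i=r_is_p$ for $1\le i<p$. Define new coordinates and sections by
$$z'_i=r_{p-i}z_p-z_{p-i},\quad s'_i=s_{p-i}\quad(1\le i<p),\qquad z'_i=z_i,\quad s'_i=s_i\quad(p\le i\le c).$$
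With $\mathbf t'=0$, these define a scheme of type $\mathbf T(\mathbf L')$, namely the reduced union of the corresponding sections $\epsilon'_q$. Substitution gives $\epsilon_q=\epsilon'_{p-1-q}$ for $q<p$, and $\epsilon_q=\epsilon'_q$ for $q\ge p$. The two schemes coincide. ∎

Now take $M_i=M_0\otimes M^{\otimes i}$ as in Lemma 2.2.1, let $d\ge1$, and choose $s_i\in H^0(M_i)$ for $0\le i\le d+1$. On $\mathbb P(\mathcal O\oplus M_1\oplus\dots\oplus M_d)$ consider
$$h_{\mathbf s}=\begin{pmatrix}z_1&z_2&\cdots&z_d&s_{d+1}\zeta\\-s_0\zeta&z_1-s_1\zeta&\cdots&z_{d-1}-s_{d-1}\zeta&z_d-s_d\zeta\end{pmatrix}:\ \bigoplus_{j=0}^dM_j^{-1}(-1)\to M\oplus\mathcal O.$$
The locus $D_1(h_{\mathbf s})$ is the scheme (4) for the data
$$\mathbf L=(M_0,\dots,M_d,\mathcal O),\qquad\text{sections }(s_0,\dots,s_d,1),\qquad\mathbf t=(1,\dots,1,s_{d+1}).\tag{5}$$

**Lemma 3.3.3.**

1. *The ideal of $D_1(h_{\mathbf 0})$ is $(z_1,\dots,z_d)^2$.*
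2. *Suppose that the $s_i$ have no common zero. Then $D_1(h_{\mathbf s})$ is isomorphic over $Y$ to the zero scheme of*
$$\phi=\sum_{i=0}^{d+1}s_i\lambda^{d+1-i}\mu^i\in H^0\big(\mathbb P(\mathcal O\oplus M),\,M_{d+1}(d+1)\big),$$
*where $\mu\in H^0(\mathcal O(1))$ and $\lambda\in H^0(M(1))$ are the coordinates. If it is smooth, its class in $A^*(Y)$ is $b_d$.*

*Proof.* For (1), the minors are $z_iz_j-z_{i-1}z_{j+1}$ with $i\le j$ and $z_0=z_{d+1}=0$. Induct on $i$.

For (2), the matrix is nowhere zero. So $D_1(h_{\mathbf s})$ is isomorphic to the scheme of pairs $(z,[\lambda:\mu])$ satisfying $\mu z_{j+1}=\lambda(z_j-s_j)$ for $0\le j\le d$. Where $\mu\ne0$, solve for $z_1,\dots,z_d$ starting from $z_0=0$. Where $\lambda\ne0$, solve backwards from $z_{d+1}=s_{d+1}$. In both cases the remaining equation is $\phi=0$. The last assertion follows from Fact 2. ∎

**Remark 3.3.4.** Suppose that the $M_i$ are globally generated and $d\ge\dim Y$. Then general sections $s_i$ have no common zero, and $\{\phi=0\}$ is smooth by Bertini's theorem.

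### 3.4 Two presentations by maximal minors

Let $h:E\to F$ have ranks $e,f$ with $n=e-f\ge2$. The dual of its Eagon–Northcott complex, twisted by $\det E\otimes\det F^\vee$, is
$$C(h):\quad\det E\otimes\det F^\vee\to\Lambda^nE\to\Lambda^{n-1}E\otimes F\to\dots\to E\otimes S^{n-1}F\to S^nF.$$
Here $S^nF$ is in degree $0$, and all maps except the first are Koszul differentials. If $Z=D_{f-1}(h)$ has the expected codimension $n+1$, then $C(h)$ is a resolution of
$$\mathcal Ext^{n+1}(\mathcal O_Z,\mathcal O_X)\otimes\det E\otimes\det F^\vee\tag{6}$$
[E, §A2.6]. The complex commutes with pull-back, and $C(h\otimes L)=C(h)\otimes L^{n}$ for a line bundle $L$.

Call $h$ *monomial* if its nonzero ideals of minors define divisors supported on one strict normal crossings divisor. By Hironaka's theorem, any two morphisms become monomial after a birational alteration.

A monomial morphism is locally diagonal, with entries $d_1\mid d_2\mid\cdots$, the last of which may be zero. Indeed, locally one entry divides all the others, so we can clear its row and column and induct. In particular, its kernel is a vector bundle.

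**Proposition 3.4.1.** *Let $h:E\to F$ and $h':E'\to F'$ be morphisms on a connected smooth scheme $X$, with $e-f=e'-f'=n\ge2$. Suppose that $C(h)\simeq C(h')$ in the derived category.*

1. *If $h,h'$ are monomial, their cokernels $Q,Q'$ have the same class in $K^0_{\mathbb Q}(X)$.*
2. *If $h$ is nowhere surjective, then $[F]-[E]=[F']-[E']$ in $K^0_{\mathbb Q}(X)$.*

*Proof.* (1) Taking $H_0$ gives $S^nQ\cong S^nQ'$. For an effective divisor $\Gamma$, let $Q^\Gamma$ be the quotient of $Q$ by the subsheaf killed by $\mathcal I_\Gamma$. Then $\mathcal I_\Gamma Q\cong Q^\Gamma(-\Gamma)$. We claim that
$$(S^nQ)^\Gamma=S^n(Q^\Gamma)\tag{7}$$
as quotients of $S^nQ$, and likewise for $Q'$. Locally $Q=\bigoplus\mathcal O/(d_i)$, so $S^nQ=\bigoplus_{i_1\le\dots\le i_n}\mathcal O/(d_{i_1})$. If $\gamma$ is an equation of $\Gamma$, both sides of (7) equal $\bigoplus\mathcal O/(d_{i_1}:\gamma)$. This proves the claim.

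The nonzero $d_i$ define global divisors $\Delta_1\le\dots\le\Delta_s$, because $d_1\cdots d_i$ generates the ideal of $i$-minors. Put $\Delta_0=0$. Choose a chain $0=\Gamma_0<\dots<\Gamma_N=\Delta_s$ that contains every $\Delta_i$ and in which each $D_l=\Gamma_{l+1}-\Gamma_l$ is a smooth prime divisor. The local form shows that
$$V_l=Q^{\Gamma_l}|_{D_l}\qquad\text{and}\qquad V=Q^{\Gamma_N}$$
are vector bundles on $D_l$ and $X$ respectively.

Define $V'_l$ and $V'$ from $Q'$ using the same divisors. By (7), $S^nV_l\cong S^nV'_l$ and $S^nV\cong S^nV'$. Thus $V'_l$ and $V'$ have constant fibre dimension, and so are vector bundles. Lemma 2.2.3 gives $[V_l]=[V'_l]$ and $[V]=[V']$ rationally. The filtration by the subsheaves $\mathcal I_{\Gamma_l}Q$ gives
$$[Q]=[V(-\Gamma_N)]+\sum_l[V_l(-\Gamma_l)],$$
and the same formula holds for $Q'$. This proves (1).

(2) After an alteration we may assume that $h,h'$ are monomial. Let $K,K'$ be their kernels. The bundles $V,V'$ above are $Q,Q'$ modulo torsion, and by hypothesis they have positive rank.

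Locally, the complex $E\to F$ is the direct sum of the zero map $K\to V$ and a generically acyclic complex. The Koszul part of $C(h)$ decomposes accordingly. One summand has terms $\Lambda^iK\otimes S^{n-i}V$ and zero differential, and the other summands are generically acyclic. Hence the natural map $K\otimes S^{n-1}F\to H_1(C(h))$ induces an isomorphism
$$K\otimes S^{n-1}V\cong H_1(C(h))/\text{torsion}.$$
It follows that $K\otimes S^{n-1}V\cong K'\otimes S^{n-1}V'$. In $K^0_{\mathbb Q}(X)$ the classes $[S^{n-1}V]$ and $[S^{n-1}V']$ are equal and invertible. Therefore $[K]=[K']$. Since $[F]-[E]=[Q]-[K]$, the assertion follows from (1). ∎

## 4. Thom–Porteous formulas and the optimality of connective $K$-theory

We first classify the theories that have formulas for all permutations. We then turn to the formulas that survive in cobordism, and to the classical loci.

### 4.1 Formulas for all permutations

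**Proposition 4.1.1.** *Suppose that $A^*$ has fundamental classes for reduced loci, for every permutation. Let $\mathbf T_0,\dots,\mathbf T_l$ be a chain of linked types on $X$, with $l\ge1$. Let $Z,Z'\subset X$ be smooth of pure codimension $c$ and quasi-determinantal of types $\mathbf T_0$ and $\mathbf T_l$. Then $[Z\to X]=[Z'\to X]$ in $A^*(X)$.*

*Proof.* Put $\widetilde X=\mathbb P(\mathcal O\oplus W(\mathbf T_0)\oplus\dots\oplus W(\mathbf T_l))$. Apply Proposition 3.2.1 to each $\mathbf T_i$, with $W'=\bigoplus_{j\ne i}W(\mathbf T_j)$. The ambient scheme $\widetilde X$ and the permutation $w$ are the same for all $i$.

A reduced subscheme of type $\mathbf T_i$ and pure codimension $c$ in $X$ has codimension $\ell(w)$ in $\widetilde X$. By Lemma 3.1.2, all such subschemes have the same class $\tau_i\in A^*(\widetilde X)$. Consecutive types are linked, so $\tau_i=\tau_{i+1}$. Hence
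$$[Z\to\widetilde X]=\tau_0=\tau_l=[Z'\to\widetilde X].$$
Push forward to $X$. ∎

**Theorem 4.1.2.** *For an oriented cohomology theory $A^*$, the following are equivalent.*

1. *The formal group law of $A^*$ is multiplicative.*
2. *$A^*$ has a Thom–Porteous formula for every permutation.*
3. *$A^*$ has a system of fundamental classes for reduced loci, for every permutation.*

*In particular, connective $K$-theory is the universal theory with these properties.*

*Proof.* For (1)⇒(2), apply the morphism $CK^*\to A^*$ to Theorem 3.1.3. The implication (2)⇒(3) is immediate. Assume (3).

Fix $a\ge1$ and $d\ge2a$. Let $Y\to\mathbb P^a\times\mathbb P^a$ be a torsor under a vector bundle with affine total space (Jouanolou's construction). Let $M_0$ and $M$ be the pull-backs of $\mathcal O(1,0)$ and $\mathcal O(0,1)$. In the notation of Lemma 2.2.1,
$$A^*(Y)=A^*(k)[u_0,v]/(u_0^{a+1},v^{a+1}).$$
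Put $c=2d$ and consider the sequences
$$\mathbf L=(\mathcal O;\ M_1,\mathcal O,M_2,\mathcal O,\dots,M_d,\mathcal O;\ \mathcal O),\qquad\mathbf L'=(M_0;\ M_1,\dots,M_d,\underbrace{\mathcal O,\dots,\mathcal O}_{d};\ \mathcal O).$$
By Lemma 3.3.2 their types are joined by a chain of linked types. We construct a smooth scheme of each type. At every displayed $\mathcal O$ take $s_p=1$, and also $t_p=0$ if $1\le p\le c$. Lemma 3.3.1 then splits both schemes into pieces.

For $\mathbf L$, the pieces are one copy of $Y$ and the schemes attached to $(\mathcal O,M_i,\mathcal O)$. Such a piece is an instance of (5) with $d=1$. Choose its binary form to be $\lambda^2+t\mu^2$, where $t\in H^0(M_i^2)$ has a smooth zero divisor. The piece is then a smooth double cover of $Y$. By (1), its class is $G(0,u_i)+G(u_i,u_i)=1+G(u_i,u_i)$.

For $\mathbf L'$, the pieces are $d$ copies of $Y$ and the scheme attached to $(M_0,\dots,M_d,\mathcal O)$. For the latter use the data (5), with general sections pulled back from $\mathbb P^a\times\mathbb P^a$. By Remark 3.3.4 it is smooth, and its class is $b_d$.

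Apply Proposition 4.1.1 and push forward to $Y$. We obtain
$$b_d=1+\sum_{i=1}^dG(u_i,u_i)\qquad\text{for every }d\ge2a.$$
Take $d=2a+1$ and subtract the identity for $d-1$. By (1), the result is
$$G(u_d,v)=G(u_d,u_d)\quad\text{in }A^*(Y).$$
Reduce modulo $(u_0,v)^{a+1}$. Since $u_d\equiv u_0+dv$ modulo $(u_0,v)^2$, the monomials $u_d^iv^j$ with $i+j\le a$ form a basis of the quotient over $A^*(k)$. In this basis the right side involves no positive power of $v$. Hence $a_{ij}=0$ for $j\ge2$ and $i+j\le a+1$. As $a$ is arbitrary and $a_{ij}=a_{ji}$, the law is multiplicative. ∎

**Remark 4.1.3.** For $\Omega^*$ the obstruction can be seen on surfaces. Use $\mathbb P^2$ in place of $\mathbb P^a\times\mathbb P^a$, put $H=\mathcal O_{\mathbb P^2}(1)$, and take the sequences $(\mathcal O;H,\mathcal O,H^2,\mathcal O;\mathcal O)$ and $(\mathcal O;H,H^2,\mathcal O,\mathcal O;\mathcal O)$. The first gives a quadric, a del Pezzo surface of degree $2$ and a plane. The second gives a cubic surface and two planes. Thom–Porteous formulas would make these two unions cobordant, but their values of $K^2$ are $19$ and $21$.

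### 4.2 Formulas beyond connective $K$-theory

**Theorem 4.2.1.** *Algebraic cobordism has a Thom–Porteous formula for every permutation of length at most $2$, and for every triple $(e,f,f-1)$ with $0\le e-f\le1$.*

*Proof.* In codimension $0$ take $1$. In codimension $1$, the locus is the zero scheme of the determinant of a morphism $E_p\to F_p$ between bundles of equal rank. Take $c_1(\mathcal O(Z))=c_1(\det F_p\otimes\det E_p^\vee)$.

For any Cohen–Macaulay subscheme $Z\subset X$ of pure codimension $2$, put
$$\tau(Z)=\kappa\big(-[\mathcal I_Z]^\vee\big),$$
where $\vee$ is the duality on $K^0(X)$. This depends only on $Z$. Choose a resolution $0\to V^\vee\to U^\vee\to\mathcal I_Z\to0$ by vector bundles. By the Hilbert–Burch theorem, $Z$ is the locus of maximal minors of $U\to V$. Lemma 2.3.1(3) then shows that $\tau(Z)=[Z\to X]$ for smooth $Z$.

It remains to express $\tau$ as a power series. For $Z=\Omega_w(h)$, the class $[\mathcal O_Z]$ is a fixed Laurent polynomial in the line bundles of the two flags [B, Theorem 2.1]. So $\tau(Z)$ is a fixed power series in their first Chern classes. For $Z=D_{f-1}(h)$ with $e=f+1$, the Hilbert–Burch complex shows that $-[\mathcal I_Z]^\vee$ is a twist of $[F]-[E]$. So $\tau(Z)$ is given by (2). ∎

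**Theorem 4.2.2.** *Let $e>f\ge1$. The series (2) is a Thom–Porteous formula for $(e,f,f-1)$ in $\Omega^*\otimes\mathbb Q$. More precisely, let $h:E\to F$ and $h':E'\to F'$ satisfy $e-f=e'-f'$ and have the same locus of maximal minors, of the expected codimension. Then*
$$\kappa([F]-[E])-\kappa([F']-[E'])$$
*is a torsion element of $\Omega^*(X)$.*

*Proof.* The case of smooth loci is Lemma 2.3.1(3), so it suffices to prove the second assertion. Put $n=e-f$. The case $n=1$ was treated in Theorem 4.2.1. Let $n\ge2$, assume that $X$ is connected, and work with rational coefficients. We may replace $X$ by an alteration.

By (6), $C(h)\simeq C(h')\otimes L$ for a line bundle $L$. After an alteration, $L$ has an $n$-th root. To see this, write $L$ as a quotient of two very ample bundles, pull back the $n$-th power maps of the corresponding projective spaces, and resolve a dominating component. Twisting $h'$ by this root does not change $\kappa$. So we may assume that $C(h)\simeq C(h')$, and after a further alteration that $h,h'$ are monomial.

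Both morphisms are now surjective exactly outside a strict normal crossings divisor $D=\bigcup D_\alpha$. Their kernels $K,K'$ are vector bundles of rank $n$. Put $\nu=[F]-[E]$ and $\nu'=[F']-[E']$. By Proposition 3.4.1(1), the cokernels have a common class $q$, and
$$\nu=q-[K],\qquad\nu'=q-[K'].$$
By Proposition 3.4.1(2), applied on $D_\alpha$, we also have $\nu|_{D_\alpha}=\nu'|_{D_\alpha}$ for every $\alpha$. Chern classes with values in $\Omega^*\otimes\mathbb Q$ depend only on the class in $K^0_{\mathbb Q}$, so these equalities pass to Chern classes.

The Whitney formula gives universal power series $\Phi_i$ such that
$$\kappa(\nu)-\kappa(\nu-q)=\sum_{i\ge1}c_i(q)\,\Phi_i\big(c(q),c(\nu)\big).$$
By Lemma 2.3.1(2), $\kappa(\nu-q)=\kappa(\nu'-q)=0$. Therefore
$$\kappa(\nu)-\kappa(\nu')=\sum_{i\ge1}c_i(q)\Big(\Phi_i\big(c(q),c(\nu)\big)-\Phi_i\big(c(q),c(\nu')\big)\Big).$$
Each $c_i(q)$ vanishes on $X\setminus D$, so it is a sum of push-forwards from the $D_\alpha$. Each expression in large parentheses restricts to zero on every $D_\alpha$. The sum vanishes by the projection formula. ∎

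### 4.3 The classical degeneracy loci

**Theorem 4.3.1.** *Let $R$ be a graded $\mathbb L$-algebra and put $J=\bigcap_{m\ge1}mR$.*

1. *If $\Omega_R^*$ has a system of fundamental classes for every triple $(e,2,1)$, then $a_{ij}\in J$ whenever $i+j\ge3$.*
2. *Conversely, suppose that $R$ is torsion-free and $a_{ij}\in J$ whenever $i+j\ge3$. Then $\Omega_R^*$ has a Thom–Porteous formula for every triple $(e,f,f-1)$ with $e\ge f$.*
3. *For $e\ge f\ge2$, algebraic cobordism has a Thom–Porteous formula for $(e,f,f-1)$ if and only if $e-f\le1$.*

*Proof.* We first derive a congruence. Let $Y=\mathbb P^a\times\mathbb P^b$, $M_0=\mathcal O(1,0)$ and $M=\mathcal O(0,1)$. Let $d\ge a+b\ge1$, and put $N=M_1\oplus\dots\oplus M_d$. Suppose that $\tau$ is a system of fundamental classes for $(d+1,2,1)$ in $\Omega_R^*$.

By Lemma 3.3.3(1), $Z=D_1(h_{\mathbf 0})$ is the first infinitesimal neighbourhood of the section $\mathbb P(\mathcal O)$ in $\mathbb P(\mathcal O\oplus N)$. By Lemma 3.1.2, Lemma 3.3.3(2) and Remark 3.3.4, the push-forward of $\tau(Z)$ to $Y$ is $b_d$.

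Pull back to the frame bundle $\rho:Y'\to Y$ of $N$. There $N$ is trivial, so the pull-back of $Z$ has a second presentation: the matrix $h_{\mathbf 0}$ formed with $M_0=M=\mathcal O$. In this presentation choose constant $s_i$ for which $\phi$ has $d+1$ distinct rational roots. The resulting locus consists of $d+1$ disjoint copies of $Y'$. Hence $\rho^*b_d=d+1$. Lemma 2.2.2 and (1) now give
$$u_0\,\pi_*(1)+\sum_{i=0}^dG(u_i,v)\equiv d+1\pmod{c_1(N),\dots,c_d(N)}.\tag{8}$$

*Proof of (1).* Take $a=b\ge 2$, fix $m\ge2$, and work in $S=\Omega_R^*(Y)/m$. For a line bundle $L$, the class $c_1(L^m)$ is divisible by $c_1(L)^2$ in $S$. So $c_1(M^n)=0$ in $S$ when $n$ is a sufficiently high power of $m$. The sequence $u_i$ then has period $n$.

Take $d=nl$, with $l$ a sufficiently high power of $m$. Then $d=0$ in $S$, and $\sum_{i=1}^dG(u_i,v)=0$ by periodicity. The Chern polynomial of $N$ is
$$\Big(\prod_{i=1}^n(1+u_iT)\Big)^l=(1+\epsilon)^l$$
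with $\epsilon\in S[T]$ nilpotent. This equals $1$ for large $l$, because $(1+\epsilon)^m\in1+\epsilon^2S[T]$. Thus (8) becomes
$$u_0\,\pi_*(1)+G(u_0,v)=1\quad\text{in }(R/m)[u_0,v]/(u_0^{a+1},v^{a+1}).$$
The class $\pi_*(1)$ is a polynomial in $v$ alone. Comparing coefficients gives $a_{ij}\in mR$ for $2\le i\le a$ and $j\le a+1$. Since $a$ and $m$ are arbitrary, (1) follows by symmetry.

*Proof of (2).* By Theorem 4.2.1 we may assume that $e>f$. Let $\delta\in\Omega^*(X)$ be the difference of the values of (2) for two admissible presentations of one subscheme. It is torsion by Theorem 4.2.2.

It also vanishes in $CK^*(X)$. Indeed, over $\mathcal Hom(E,F)$ the class $\kappa$ is that of a resolution of the tautological determinantal locus. This locus has rational singularities, so $\kappa$ maps to its Dai–Levine class [H2]. Pulling back and using Theorem 3.1.3, we see that $\kappa$ maps to the class of $[Z(h)]_{CK}$ for every admissible $h$.

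The law over $R/J$ is multiplicative, so $\delta$ vanishes in $\Omega^*_{R/J}(X)$. Consider the exact sequence
$$\operatorname{Tor}_1^{\mathbb L}(\Omega^*(X),R/J)\to\Omega^*(X)\otimes_{\mathbb L}J\to\Omega^*_R(X)\to\Omega^*_{R/J}(X).$$
The first term is a torsion group by Fact 4. Since $R$ is torsion-free, $J$ is a $\mathbb Q$-vector space, and so is the second term. The first map is therefore zero, and the kernel of the last map is torsion-free. Hence $\delta$ vanishes in $\Omega^*_R(X)$.

*Proof of (3).* Sufficiency is Theorem 4.2.1. Suppose that a formula exists with $d=e-f+1\ge3$. Adding an identity block to a morphism does not change its locus, so we obtain a system of fundamental classes for $(d+1,2,1)$.

Apply (8) with $R=\mathbb L$, $a=2$ and $b=0$, so that $N=\mathcal O(1)^{\oplus d}$ on $\mathbb P^2$. Let $p$ be an odd prime factor of $d$ if there is one, and let $p=2$ otherwise. Then $p$ divides both $d$ and $\binom d2$, so all Chern classes of $N$ vanish modulo $p$. The coefficient of $u_0^2$ in (8) gives $(d+1)a_{21}\in p\mathbb L$, hence $a_{21}\in p\mathbb L$. This is false, because $u+v+\varepsilon uv(u+v)$ is a formal group law over $\mathbb F_p[\varepsilon]/(\varepsilon^2)$ with $a_{21}\ne0$. ∎

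**Corollary 4.3.2.** *Suppose that $\bigcap_m mR=0$, as holds for every graded quotient of $\mathbb L$ and for every ring of positive characteristic. Then $\Omega_R^*$ has Thom–Porteous formulas for all the classical loci $D_r(h)$ if and only if its formal group law is multiplicative.*

*Proof.* Combine Theorems 4.3.1(1) and 3.1.3. ∎

**Remark 4.3.3.** Rational cobordism has formulas for maximal minors but not for all permutations. We have not decided whether it has them for all non-maximal minors.
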